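\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Spec}{\mathrm{Sp}}
\newcommand{\Spw}{\mathrm{Sp}^{\mathrm{w}}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Rang}{\mathrm{Rang}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbD}{\mathbb D}
\newcommand{\rest}{{\restriction}}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title{The almost free spectrum below $\aleph_{\omega_1}$}
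\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume G.C.H. and that some inaccessible cardinal is a limit of supercompact
cardinals. We determine the sets $A\subseteq\omega_1$ which, in some extension
preserving $\aleph_1$, list exactly the countable $\alpha$ for which there is a
non-free $\aleph_{\alpha+1}$-free abelian group of cardinality
$\aleph_{\alpha+1}$. They are the sets containing $0$ and closed under
$\alpha\mapsto\alpha+1$ and $\alpha\mapsto\alpha+\omega$. For extensions
satisfying G.C.H. the answer is the same with ``non-Whitehead'' in place of
``non-free''. In particular, consistently every $\aleph_{\omega^2}$-free abelian
group of cardinality at most $\aleph_{\omega_1}$ is free.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We begin with the algebraic notions; the standard reference is Eklof--Mekler
\cite{EM02}. An abelian group is $\kappa$-free if all its subgroups of
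cardinality $<\kappa$ are free. It is a Whitehead group if every extension of
$\bbZ$ by it splits. Free groups are Whitehead, and ZFC does not decide the
converse.

A question of G\"obel compares, under G.C.H., two classes of cardinals: the
$\kappa$ for which some $\kappa$-free group of cardinality $\kappa$ is not free,
and the $\kappa$ for which some such group is not even Whitehead. The second
property is equivalent to the existence of such a group with no non-zero
homomorphism to $\bbZ$, see \cite{Sh914}. Shelah showed in \cite{Sh587} that the
classes may differ at an inaccessible cardinal. In \cite{Sh914} he showed that
they cannot differ at a successor cardinal below which all Whitehead groups are
free. Behind this comparison lies an older problem: what can these classes be?

\begin{definition}\label{d1}
1) $\Inc$ is the class of uncountable $\kappa$ for which there is a non-free
$\kappa$-free abelian group of cardinality $\kappa$.

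\noindent
2) $\Spec=\{\alpha<\omega_1:\aleph_{\alpha+1}\in\Inc\}$.

\noindent
3) $\Spw$ is the set of $\alpha<\omega_1$ for which there is a non-Whitehead
$\aleph_{\alpha+1}$-free abelian group of cardinality $\aleph_{\alpha+1}$. So
$\Spw\subseteq\Spec$.

\noindent
4) A set $A\subseteq\omega_1$ is \emph{admissible} if $0\in A$, and
$\alpha\in A$ implies $\alpha+1,\alpha+\omega\in A$. Equivalently, $0\in A$ and
$A$ meets each interval $[\omega^2\cdot\xi,\omega^2\cdot(\xi+1))$ in a final
segment, possibly empty.
\end{definition}

No singular cardinal is in $\Inc$ \cite{Sh52}, so $\Spec$ describes $\Inc$
completely up to $\aleph_{\omega_1}$. By Eklof \cite{Ek75} and Magidor--Shelah
\cite{MS94}, $\Spec$ is admissible. Thus $\Inc$ contains every uncountable
regular cardinal below $\aleph_{\omega^2}$. Magidor and Shelah also proved in
ZFC that $\aleph_{\omega_1+1}\in\Inc$. From supercompact cardinals they built
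one model in which $\aleph_{\omega^2+1}\notin\Inc$, and another in which $\Inc$
has no member above the first fixed point of the $\aleph$ function.

Their ZFC constructions give a countable subset of $\Inc$, which Shelah suggested
is the minimal one \cite[remark after 2.3]{Sh523}. Its first gap runs from
$\aleph_{\omega^2}$ to $\aleph_{\omega_1}$. For later work on the model for
$\aleph_{\omega^2+1}$ see \cite{FH16} and the survey \cite{Ho25}.

\begin{question}\label{q1}
Can this whole gap be disjoint from $\Inc$? More generally, which subsets of
$\omega_1$ can be $\Spec$, and which can be $\Spw$ when G.C.H. holds?
\end{question}

Theorem \ref{main} answers this: every admissible set can be both $\Spec$ and
$\Spw$ in a model of G.C.H. Conversely, Claim \ref{white} shows that under
G.C.H. the set $\Spw$, like $\Spec$, is admissible. So below
$\aleph_{\omega_1}$ the two known induction steps are the only restrictions. In
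particular there is no further rule with infinitely many, or stationarily many,
premises. Here are two special cases.

\begin{conclusion}
Relative to G.C.H. with an inaccessible limit of supercompact cardinals, each of
the following is consistent with G.C.H.

\noindent
1) Every $\aleph_{\omega^2}$-free abelian group of cardinality
$\le\aleph_{\omega_1}$ is free. (By \cite{MS94} neither cardinal can be
improved.)

\noindent
2) For a prescribed $X\subseteq\omega_1$ with $0\in X$, and every
$\xi<\omega_1$: $\aleph_{\omega^2\cdot\xi+1}\in\Inc$ iff $\xi\in X$.
\end{conclusion}

The basic mechanism is that of \cite{MS94}. A Prikry point $\tau$ is chosen below
a supercompact cardinal, and a counterexample is reflected to
$\tau^{+\omega+1}$. The use of a product of collapses modulo finite also comes
from there. Two difficulties arise when $\aleph_1$ cardinals are treated
together.

First, the successor of each singular cardinal $\mu$ has to look like
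$\kappa^{+\omega+1}$ in an auxiliary extension which preserves its stationary
sets. This calls for collapses along a ladder converging to $\mu$, and the
ladders of different $\mu$ overlap. We therefore use one collapse for
\emph{every} interval of countable ordinals, and reduce the product modulo a
suitable ideal. Second, countably many measures may have to serve uncountably
many cardinals. We use Martin's Maximum (MM) to choose the future alephs so that
this is possible. These two devices are the new points. The second elaborates the
derivation of Friedman's property from MM in \cite{FMS88}. For comparison, Eskew
and Hayut \cite{EH21} obtain related simultaneous instances of Chang's conjecture
below $\aleph_{\omega^\omega}$.

We do not settle the corresponding problem for all cardinals.

\begin{question}
Is it consistent that $\Inc$ is countable, or even equal to the set given by
\cite{MS94} and \cite{Sh523}?
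\end{question}

\begin{convention}
Groups are abelian. A transversal is a one-to-one choice function. Stronger
forcing conditions are smaller, and products have full support. A forcing is
$\chi$-closed if decreasing sequences of length $<\chi$ have lower bounds.
$\Col(\chi,\nu)$ is the tree of sequences of length $<\chi$ of ordinals $<\nu$.
\end{convention}

\section{Every admissible set is a spectrum}

\begin{theorem}\label{main}
Assume G.C.H. and that $\Lambda$ is an inaccessible limit of supercompact
cardinals. If $A\subseteq\omega_1$ is admissible, then in some set-generic
extension with the same $\aleph_1$, G.C.H. holds and $\Spec=\Spw=A$.
\end{theorem}

The results we quote on almost free groups are collected in \ref{quoted}. The
proof also uses Claims \ref{reduce}, \ref{frame} and \ref{white}, which are
proved after it.

\begin{proof}
\stage{A} The ground model.

Call $\kappa$ \emph{good} if it is supercompact in every extension by a
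$\kappa$-directed closed forcing in which $2^\nu=\nu^+$ for all uncountable
$\nu$. Without loss of generality
\begin{enumerate}
\item[$(*)_1$] MM holds, $2^\nu=\nu^+$ for all uncountable $\nu$, and $\Lambda$
is an inaccessible limit of good cardinals.
\end{enumerate}
[Why? Force MM with the least supercompact cardinal \cite{FMS88}. Fix an
unbounded set of supercompact cardinals below $\Lambda$ containing none of its
limit points. Iterate Laver's preparations \cite{Lv78} of its members with Easton
support, each starting above the size of the earlier ones and above $\aleph_2$.
Admit only iterands which preserve the stated cardinal arithmetic. The iteration
then preserves it too, and Laver's argument gives indestructibility under the
forcings admitted. The part of the iteration after a member $\kappa$ is
$\kappa$-directed closed, so $\kappa$ ends up good. Lastly, $\aleph_2$-directed
closed forcing preserves MM \cite{La00}.]

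From now on $V$ is this model. Let $\bar\nu$ be an increasing sequence of limit
cardinals, of length $3$ or $\omega$, with $\nu_0$ good. Put
\[
\Col(\bar\nu)=\prod_n\Col(\nu_n^{++},\nu_{n+1}^+).
\]
Let $\lambda(\bar\nu)$ be $\nu_1^{++}$ in the finite case and $(\sup\bar\nu)^+$
in the infinite case. This forcing is weakly homogeneous and
$\nu_0^{++}$-directed closed. By the usual factoring argument it preserves our
cardinal arithmetic and turns $\lambda(\bar\nu)$ into $\nu_0^{+3}$ or
$\nu_0^{+\omega+1}$ respectively. In the extension $\nu_0$ is supercompact, and
every normal measure on it belongs to $V$. So by homogeneity we can fix a normal
measure $U(\bar\nu)$ on $\nu_0$ such that
\begin{enumerate}
\item[$(*)_2$] $\Col(\bar\nu)$ forces that $U(\bar\nu)$ is the normal measure
derived from some $\lambda(\bar\nu)$-supercompactness embedding with critical
point $\nu_0$.
\end{enumerate}

\stage{B} The layout.

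By recursion on $j<\omega_1$ we define an ordinal $h(j)$, and declare some
indices \emph{active} and some \emph{marked}. Let $h(0)=0$.
\begin{enumerate}
\item[(a)] If $j$ is a successor and $h(j-1)\in A$, then $j+1$ is active and
$h(j+1)=h(j)+\omega+2$.
\item[(b)] Otherwise $h(j+1)=h(j)+1$. In this case $j+1$ is marked if $j>0$ and
$h(j)\in A$.
\item[(c)] For limit $j$ let $o(j)=\sup_{i<j}h(i)$ and $h(j)=o(j)+1$. We mark $j$
if $o(j)\in A$.
\end{enumerate}
If $j+1$ is active, then so is $j+2$, and $[h(j),h(j+1)]\subseteq A$. Hence each
$\alpha\in\omega_1\setminus A$ is of one of two kinds:
\[
\alpha=o(\zeta)\text{ with $\zeta$ a limit},\qquad\text{or}\qquad
\alpha=h(\zeta).
\]
Put $\zeta^*=\zeta$ in the first case and $\zeta^*=\zeta+1$ in the second.
\begin{enumerate}
\item[$(*)_3$] There is a limit $\gamma=\gamma(\alpha)\le\zeta$ with
$o(\gamma)=\sup(A\cap\alpha)$. The active indices are cofinal in $\gamma$, and no
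index in $[\gamma,\zeta^*]$ is active or marked.
\end{enumerate}
[Why? By admissibility $\sup(A\cap\alpha)$ is a limit ordinal outside $A$, so it
has the form $o(\gamma)$. If $\beta\in A\cap\alpha$ and $j$ is least with
$h(j)\ge\beta$, then $j<\gamma$ and $h(j)\in A$, so $j+2$ is active. The last
assertion holds as $[o(\gamma),\alpha]\cap A=\emptyset$.]

A \emph{frame} consists of the following objects, subject to $(*)_4$ below:
\begin{enumerate}
\item[$\bullet$] an increasing continuous sequence
$\langle\mu_j:j<\omega_1\rangle$ of uncountable limit cardinals below $\Lambda$,
with $\mu_i$ good for active $i$;
\item[$\bullet$] for each limit $\xi$, a ladder $0=\xi_0<\xi_1<\cdots$ cofinal in
$\xi$;
\item[$\bullet$] for each active $i$, a normal measure $U_i$ on $\mu_i$.
\end{enumerate}
For $\alpha\notin A$ and active $i<\gamma(\alpha)$ let
\[
\bar\nu(\alpha,i)=
\begin{cases}
\langle\mu_i\rangle^\frown\langle\mu_{\zeta_n}:\zeta_n>i\rangle
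 &\text{if }\alpha=o(\zeta),\\
\langle\mu_i,\mu_\zeta,\mu_{\zeta+1}\rangle&\text{if }\alpha=h(\zeta).
\end{cases}
\]
The demand is:
\begin{enumerate}
\item[$(*)_4$] every $\alpha\in\omega_1\setminus A$ is \emph{served}, meaning that
$U_i=U(\bar\nu(\alpha,i))$ for a set of active $i$ cofinal in $\gamma(\alpha)$.
\end{enumerate}
By Claim \ref{frame} there is a frame; fix one. Let $\chi_0=\aleph_1$, and
$\chi_j=\mu_j^{++}$ for $j>0$. For marked $j$ let $\lambda_j=\chi_{j-1}$ if $j$ is
a successor, and $\lambda_j=\mu_j^+$ if $j$ is a limit.

\stage{C} The forcing.

A \emph{coordinate} is a pair $(a,b)$ with $a<b<\omega_1$, or a marked index. For
$\eta\le\zeta\le\omega_1$ let $X(\eta,\zeta)$ consist of the coordinates $(a,b)$
with $\eta\le a<b\le\zeta$ and the marked $j$ with $\eta<j\le\zeta$. For limit
$\xi<\omega_1$ let $X_\xi=\bigcup_nX(\xi_n,\xi_{n+1})$.

Let $C_{(a,b)}=\Col(\chi_a,\mu_b^+)$. For marked $j$ let $C_j$ consist of the
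pairs $(s,c)$ such that:
\begin{enumerate}
\item[$\bullet$] $c$ is a closed bounded subset of $\lambda_j$ with $0\in c$;
\item[$\bullet$] $s\subseteq\max(c)\setminus c$ consists of ordinals of cofinality
$\omega$;
\item[$\bullet$] $s\cap\beta$ is non-stationary in $\beta$ whenever
$\cf(\beta)>\omega$.
\end{enumerate}
Write $(s',c')\trianglelefteq(s,c)$ if $\max(c')\ge\max(c)$ and
$s'\cap(\max(c)+1)=s$. Write $(s',c')\le(s,c)$ if moreover $c'$ end-extends $c$.
Then $(C_j,\le)$ is a $\lambda_j$-closed tree of cardinality $\lambda_j$. With
$\trianglelefteq$ we get the usual forcing for adding a non-reflecting stationary
set of ordinals of cofinality $\omega$; it adds no sequences of length
$<\lambda_j$. Unless we say otherwise, $C_j$ is ordered by $\le$.
\begin{enumerate}
\item[$(*)_5$] For $\eta<\zeta<\omega_1$, the forcings
$\prod\{C_x:x\in X(\eta,\zeta)\}$ and $\Col(\chi_\eta,\mu_\zeta^+)$ have
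isomorphic dense subsets.
\end{enumerate}
[Why? The product is separative and $\chi_\eta$-closed, has cardinality
$\mu_\zeta^+$, and collapses $\mu_\zeta^+$ to $\chi_\eta$. These properties
characterize the collapse, see \cite[\S14]{Cu10}.]

Let $j$ be active. For inaccessible $\tau\in(\chi_{j-1},\mu_j)$ put
\[
B_j(\tau)=\Col(\chi_{j-1},\tau)\times\Col(\tau^{+\omega+2},\mu_j^+).
\]
Let $\mathcal F_j$ be the set of functions $F$ whose domain is a set in $U_j$ of
such $\tau$, with $F(\tau)\in B_j(\tau)$. We strengthen $F$ by shrinking its
domain and strengthening its values. This order is $\chi_{j-1}$-closed and has
cardinality $\mu_j^+$. So there is an order preserving map
$\pi_j:C_{(j-1,j)}\to\mathcal F_j$ such that every $F\le\pi_j(c)$ equals
$\pi_j(c')$ for some $c'\le c$. (Define it by recursion on length. Let the
immediate successors of $c$ list the extensions of $\pi_j(c)$, and take lower
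bounds at limits.)

Let $Q_j$ be $C_{(j-1,j)}$ together with all pairs $(\tau,b)$, where
$\tau\in\dom(\pi_j(\emptyset))$ and $b\in B_j(\tau)$. Pairs with the same $\tau$
are ordered as in $B_j(\tau)$. We put $(\tau,b)\le c$ if
$\tau\in\dom(\pi_j(c))$ and $b\le\pi_j(c)(\tau)$.

Now $\bbP(\eta,\zeta)$ is the set of functions $p$ on $X(\eta,\zeta)$ with
$p(x)\in C_x$, except that for finitely many active $j$ the entry $p(j-1,j)$ may
be a pair $(\tau,b)\in Q_j$. These $j$ form $\supp(p)$, and $p$ is \emph{pure} if
there are none. Write $p\le q$ for the coordinatewise order, and $p\le^*q$ if
also $\supp(p)=\supp(q)$.

\emph{We force with the following coarser preorder.} Let $p\preceq q$ iff:
\begin{enumerate}
\item[(i)] $p(j-1,j)\le q(j-1,j)$ for every successor $j\in(\eta,\zeta]$;
\item[(ii)] $p(j)\trianglelefteq q(j)$ for every marked $j\in(\eta,\zeta]$;
\item[(iii)] for every countable limit $\xi\in(\eta,\zeta]$ and all large enough
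$n$, we have $p(x)\le q(x)$ for all $x\in X(\xi_n,\xi_{n+1})$.
\end{enumerate}
Call $p,q$ \emph{equivalent} if $p\preceq q\preceq p$. For
$\eta\le\xi\le\zeta$ let $p_{\le\xi}$ and $p_{>\xi}$ be the restrictions of $p$ to
$X(\eta,\xi)$ and to $X(\xi,\zeta)$.
\begin{enumerate}
\item[$(*)_6$]
\begin{enumerate}
\item[(a)] The map $p\mapsto(p_{\le\xi},p_{>\xi})$ identifies $\bbP(\eta,\zeta)$,
up to equivalence, with $\bbP(\eta,\xi)\times\bbP(\xi,\zeta)$.
\item[(b)] If $p\preceq q$, then some $p'\le q$ is equivalent to $p$.
\item[(c)] $(\bbP(\eta,\zeta),\le^*)$ is $\chi_\eta$-closed, and
$|\bbP(\eta,\zeta)|\le\mu_\zeta^+$ for $\zeta<\omega_1$.
\end{enumerate}
\end{enumerate}
[Why? Clause (a) holds because the demand at an index $j$ involves only
coordinates in $X(j',j)$, where $j'<j$ may be taken as large as we like. For (b),
keep $p(x)$ whenever $p(x)\le q(x)$. At the other pairs $x$ use $q(x)$. At the
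other marked $j$, if $p(j)=(s',c')$ and $q(j)=(s,c)$, use
$(s',c\cup\{\max(c')\})$. None of these changes is visible to (i)--(iii). Clause
(c) is immediate.]

Let $\bbP=\bbP(0,\omega_1)$ and let $\mathbf G\subseteq\bbP$ be generic. We shall
show that $V[\mathbf G]$ is as required.

\stage{D} For $0<\eta<\omega_1$, every subset of $\mu_\eta^+$ in $V[\mathbf G]$
belongs to $V[\mathbf G_{\le\eta}]$.

We first show that every $p\in\bbP(\eta,\omega_1)$ has a $\le^*$-extension
deciding a given sentence $\psi$. The argument is the usual one for Magidor
products, cf.\ \cite{Gi10}. Choose $q\le^*p$ such that for every
$\xi\in[\eta,\omega_1)$ and $r\in\bbP(\eta,\xi)$:
\begin{enumerate}
\item[$(*)_7$] if $(r,q')$ decides $\psi$ for some $q'\preceq q_{>\xi}$ with the
same support as $q_{>\xi}$, then $(r,q_{>\xi})$ decides $\psi$.
\end{enumerate}
For one $\xi$ this takes $\le\mu_\xi^+$ steps, using $(*)_6$(b), and these change
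only coordinates in $X(\xi,\omega_1)$. The property persists under $\le^*$, and
$\chi_\eta>\aleph_1$, so we can deal with all $\xi$.

Next let $j>\eta$ be active and not in $\supp(q)$. Note that $\bbP(j-1,j)=Q_j$ and
$|\bbP(\eta,j-1)|<\chi_{j-1}$. By the closure of the $B_j(\tau)$ and the
completeness of $U_j$ there is $F_j\le\pi_j(q(j-1,j))$ such that for every
$r\in\bbP(\eta,j-1)$:
\begin{enumerate}
\item[$\bullet$] for $\tau\in\dom(F_j)$, if $(r,(\tau,b),q_{>j})$ decides $\psi$
for some $b\le F_j(\tau)$, then so does $(r,(\tau,F_j(\tau)),q_{>j})$;
\item[$\bullet$] whether the latter condition forces $\psi$, forces $\neg\psi$, or
does neither, is independent of $\tau\in\dom(F_j)$.
\end{enumerate}
Take $q^*\le^*q$ with $\pi_j(q^*(j-1,j))=F_j$ for all these $j$.

Let $s\preceq q^*$ decide $\psi$ and have support of least size. Suppose that
$\supp(s)\setminus\supp(q^*)$ is non-empty, with largest member $j$. By $(*)_7$,
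$(s_{\le j},q_{>j})$ decides $\psi$. Hence all the conditions
$(s_{\le j-1},(\tau,F_j(\tau)),q_{>j})$ decide it in the same way. They are
predense below $(s_{\le j-1},q^*_{>j-1})$, so this condition decides $\psi$ too,
and it has smaller support. Thus $\supp(s)=\supp(q^*)$, and $(*)_6$(b) gives the
desired extension of $p$.

With $(*)_6$(c) it follows that $\bbP(\eta,\omega_1)$ adds no subset of
$\mu_\eta^+$ to $V$. A subset of $\mu_\eta^+$ in $V[\mathbf G]$ has a
$\bbP(0,\eta)$-name in $V[\mathbf G_{>\eta}]$ which is coded by a subset of
$\mu_\eta^+$. So this name is in $V$, as required.

\stage{E} Limit indices.

Let $\xi<\omega_1$ be a limit and $\mu=\mu_\xi$. Let $\bbP^-$ be $\bbP(0,\xi)$,
with the coordinate $\xi$ omitted if it is marked. Each member of $\bbP^-$ is
determined up to equivalence by its restriction to $X_\xi$. Let
\[
R=\prod\{C_x:x\in X_\xi\}.
\]
By $(*)_5$, $R$ is equivalent to $\prod_n\Col(\chi_{\xi_n},\mu_{\xi_{n+1}}^+)$. It
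is $\aleph_1$-closed, preserves $\mu^+$, and forces $2^\mu=\mu^+$.

Let $R_{\rm fin}$ be $R$ preordered by clause (iii) for this $\xi$ alone. Both $R$
and $\bbP^-$ project onto $R_{\rm fin}$; for $\bbP^-$ we ignore the finitely many
entries $(\tau,b)$. Indeed, an extension in $R_{\rm fin}$ is lifted by copying it
on the sets $X(\xi_n,\xi_{n+1})$ for all large $n$.

Let $\mathbf G^-\subseteq\bbP^-$ be generic and let
$\mathbf K\subseteq R_{\rm fin}$ be the induced filter. Let $\mathbf H$ be generic
over $V[\mathbf G^-]$ for the quotient $R/\mathbf K$. Then $\mathbf H$ is
$R$-generic over $V$ and induces $\mathbf K$. Also $\mathbf G^-$ is
$\bbP^-/\mathbf K$-generic over $V[\mathbf H]$.
\begin{enumerate}
\item[$(*)_8$] Both quotients satisfy the $\mu^+$-c.c. in $V[\mathbf H]$, and hence
in $V[\mathbf K]$. In particular every club of $\mu^+$ in $V[\mathbf H]$ contains
a club from $V[\mathbf K]\subseteq V[\mathbf G^-]$.
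\end{enumerate}
[Why? For each member $p$ of either quotient there is $n$ such that, on $X_\xi$,
the part of $p$ above $\xi_n$ is a restriction of a member of $\mathbf H$. Two
conditions with the same $n$ and the same $p_{\le\xi_n}$ are compatible in the
quotient. There are only $\mu$ such pairs $(n,p_{\le\xi_n})$.]

So in $V[\mathbf H][\mathbf G^-]$ the cardinals $\ge\mu^+$ are preserved and
$2^\mu=\mu^+$. Moreover, stationary subsets of $\mu^+$ from $V$ consisting of
ordinals of cofinality $\omega$ remain stationary, as $R$ is $\aleph_1$-closed.
All this passes down to $V[\mathbf G^-]$.

If $\xi$ is marked, we first force with the factor $(C_\xi,\trianglelefteq)$. It
adds no $\mu$-sequences, so the same argument applies over that extension. In
particular the set it adds is stationary in $V[\mathbf G_{\le\xi}]$.

\stage{F} In $V[\mathbf G]$, G.C.H. holds and $A\subseteq\Spw$.

The factor $\bbP(0,1)$ is $\Col(\aleph_1,\mu_1^+)$, which preserves $\aleph_1$ and
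forces G.C.H. For $j>0$ the factor $\bbP(j,j+1)$ is $\Col(\chi_j,\mu_{j+1}^+)$, or
its product with $(C_{j+1},\trianglelefteq)$, or (below a condition) some
$B_{j+1}(\tau)$. Each of these preserves our cardinal arithmetic and adds no
bounded subset of $\chi_j$, while $|\bbP(0,j)|<\chi_j$. Using Stages D and E we
get by induction on $j$ that in $V[\mathbf G]$
\[
\chi_j=\aleph_{h(j)+1},\qquad\text{and for limit }j:\quad
\mu_j=\aleph_{o(j)},\quad(\mu_j^+)^V=\aleph_{o(j)+1}.
\]
The same induction gives G.C.H. below $\sup_j\mu_j=\aleph_{\omega_1}$. It holds at
$\aleph_{\omega_1}$ by Silver's theorem, and above it because
$|\bbP|\le((\sup_j\mu_j)^+)^V$.

For marked $j$, the non-reflecting subset of $\lambda_j$ is stationary in
$V[\mathbf G_{\le j}]$. For limit $j$ this was shown in Stage E. For successor $j$
the remaining factors are a $\lambda_j$-closed forcing and a forcing of
cardinality $<\lambda_j$. By Stage D the set is stationary in $V[\mathbf G]$. So by
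\ref{quoted}(4) there is a $\lambda_j$-free non-Whitehead group of cardinality
$\lambda_j$.

By the definitions in Stage B, every $\aleph_{\alpha+1}$ with $\alpha\in A$ is
reached from $\aleph_1$ or from some $\lambda_j$ by finitely many steps
$\lambda\mapsto\lambda^+$ and $\lambda\mapsto\lambda^{+\omega+1}$. Claim
\ref{white} now gives $A\subseteq\Spw$.

\stage{G} Moving a counterexample to a closed extension.

It remains to prove $\Spec\subseteq A$. Otherwise let
$\alpha=\min(\Spec\setminus A)$ and $\lambda=\aleph_{\alpha+1}^{V[\mathbf G]}$, and
let $\zeta,\zeta^*,\gamma$ be as in Stage B. So, computed in $V$, $\lambda$ is
$\mu_\zeta^+$ or $\mu_\zeta^{++}$. In $V[\mathbf G]$ it is the least member of
$\Inc$ above $\mu_\gamma$. By Claim \ref{reduce} there are an infinite
$\theta<\mu_\gamma$, a stationary set $S\subseteq\lambda$ of limit ordinals, and
sets $Y_\delta=\{y_{\delta,\varepsilon}:\varepsilon<\theta\}\subseteq\delta$ such
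that
\begin{enumerate}
\item[$(*)_9$]
\begin{enumerate}
\item[(a)] every subfamily of $\langle Y_\delta:\delta\in S\rangle$ of cardinality
$<\lambda$ has a transversal;
\item[(b)] each $\delta\in S$ has $\cf^V(\delta)\le\theta$ or
$\cf^V(\delta)>\mu_\gamma$.
\end{enumerate}
\end{enumerate}
For (b) we shrink $S$ and increase $\theta$ if necessary.

Let $\bbP'=\bbP(0,\zeta^*)$. By Stage D these objects belong to
$V[\mathbf G_{\le\zeta^*}]$ and have the same properties there. Fix
$p\in\mathbf G_{\le\zeta^*}$ forcing this for $\bbP'$-names $\dot S$ and
$\dot y_{\delta,\varepsilon}$. We may assume that each
$\dot y_{\delta,\varepsilon}$ is outright forced to be an ordinal $<\delta$.

Let $X=X_\zeta$ if $\alpha=o(\zeta)$, and $X=X(0,\zeta)\cup\{(\zeta,\zeta+1)\}$ if
$\alpha=h(\zeta)$. For $\eta<\zeta^*$ let
\[
R_\eta=\prod\{C_x:x\in X\cap X(\eta,\zeta^*)\}.
\]
Since $\zeta^*$ is not marked, the coordinates outside $X$ do not affect
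$\preceq$. So we may regard the members of $R_\eta$ as the pure conditions of
$\bbP(\eta,\zeta^*)$. As a forcing, however, $R_\eta$ keeps the coordinatewise
order. For $r\in\bbP(0,\eta)$ let $\dot S(r)$ be the $R_\eta$-name for
\[
\{\delta:(r,q)\Vdash_{\bbP'}\delta\in\dot S
\text{ for some $q$ in the generic filter of }R_\eta\}.
\]
Let $I$ be the set of active $i<\gamma$ with $\theta<\mu_i$ and
$U_i=U(\bar\nu(\alpha,i))$. By $(*)_4$ it is cofinal in $\gamma$.
\begin{enumerate}
\item[$(*)_{10}$] There are $i\in I$, $r\in\bbP(0,i)$ and $q_0\in R_i$ such that
$(r,q_0)\preceq p$, $i\notin\supp(r)$, and $q_0$ forces in $R_i$ that $\dot S(r)$
is stationary.
\end{enumerate}
[Why? We first find such $\eta,r,q_0$, with $\eta$ in place of $i$, in a set $J$
which may differ from $I$.

Suppose $\alpha=o(\zeta)$. Let $J=I$ if $\zeta=\gamma$, and
$J=\{\zeta_n:\zeta_n>\gamma\}$ otherwise. Take $\mathbf H$ as in Stage E for
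$\xi=\zeta$, and let $\mathbf H_\eta$ be its restriction to $R_\eta$. In
$V[\mathbf H]$ consider the sets $\dot S(r)[\mathbf H_\eta]$, where
\[
\eta\in J,\quad p_{>\eta}\in\mathbf H_\eta,\quad r\preceq p_{\le\eta},\quad
\eta\notin\supp(r).
\]
There are at most $\mu_\zeta$ of them. They cover $S$: if
$s\in\mathbf G_{\le\zeta}$ is below $p$ and forces $\delta\in\dot S$, then
$r=s_{\le\eta}$ works for every large enough $\eta\in J$. By $(*)_8$, $S$ meets
every club of $V[\mathbf H]$. So one of these sets is stationary in $V[\mathbf H]$,
hence in $V[\mathbf H_\eta]$. Some $q_0\le p_{>\eta}$ forces this.

Suppose $\alpha=h(\zeta)$. Take $J=\{\zeta\}$, so $R_\eta=\bbP(\zeta,\zeta+1)$. Now
$S$ is the union of the values of $\dot S(r)$ for $r\in\mathbf G_{\le\zeta}$ below
$p_{\le\zeta}$. There are fewer than $\lambda$ of these, so again one is
stationary.

If $\eta\in I$ we are done. Otherwise $\eta\ge\gamma$, and by $(*)_3$ we can pick
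$i\in I$ above $\supp(r)$. By the choice of $J$ we have $R_i=R'\times R_\eta$,
where $R'$ is the product over $X\cap X(i,\eta)$ and $|R'|<\lambda$. The condition
$r_{>i}$ is pure, so we may take it in $R'$. Then $(r_{>i},q_0)$ forces that
$\dot S(r_{\le i})$ includes $\dot S(r)$, whose stationarity is preserved by
$R'$.]

Fix $i,r,q_0$ as in $(*)_{10}$. Let $\mathbf H\subseteq R_i$ now be any generic
filter over $V$ containing $q_0$, and let $W=V[\mathbf H]$.

\stage{H} Coding the members of $Y_\delta$.

In $V$ let $\Phi$ be the set of partial functions from some $\bbP(0,\eta)$,
$\eta<\gamma$, into $\lambda$. Each has cardinality $<\mu_\gamma$, so we can list
$\Phi$ as $\langle\varphi_\beta:\beta<\lambda\rangle$.

In $V$ we have $\lambda=\mu^+$, where either $\mu\ge\mu_\gamma$ is strong limit of
cofinality $\omega$, or $\mu>\mu_\gamma$ is regular. In both cases each ordinal
$<\lambda$ is a countable union of sets $Z$ such that at most $\mu$ members of
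$\Phi$ have range included in $Z$. (In the first case take $|Z|<\mu$.) So there is
a club $E\in V$ of $\lambda$ such that for $\delta\in E$, every $\varphi\in\Phi$
with range bounded in $\delta$ is a countable union of functions $\varphi_\beta$
with $\beta<\delta$. If $\delta$ also satisfies $(*)_9$(b), then every
$\varphi\in\Phi$ with range included in $\delta$ is a union of at most $\theta$
such functions.

Work in $W$, and let $S^*=\dot S(r)[\mathbf H]\cap E$. For $\delta\in S^*$ choose
$q^\delta\in\mathbf H$ below $q_0$ such that $(r,q^\delta)\Vdash\delta\in\dot S$
and
\begin{enumerate}
\item[$(*)_{11}$] for all $\varepsilon<\theta$, $\eta\in[i,\gamma)$ and
$r'\in\bbP(0,\eta)$: if $(r',q')$ decides $\dot y_{\delta,\varepsilon}$ for some
pure $q'\preceq q^\delta_{>\eta}$, then so does $(r',q^\delta_{>\eta})$.
\end{enumerate}
This is possible because, exactly as for $(*)_7$, the conditions satisfying
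$(*)_{11}$ form a dense open subset of $R_i$.

Let $\varphi_{\delta,\varepsilon,\eta}\in\Phi$ send $r'\in\bbP(0,\eta)$ to the
value which $(r',q^\delta_{>\eta})$ forces for $\dot y_{\delta,\varepsilon}$, when
there is one. Choose $Y^*_\delta\subseteq\delta$ of cardinality $\le\theta$ such
that each $\varphi_{\delta,\varepsilon,\eta}$ is a union of functions
$\varphi_\beta$ with $\beta\in Y^*_\delta$.

\stage{I} Reflection.

Let $F=\pi_i(r(i-1,i))$. By $(*)_5$, $R_i$ is equivalent to
$\Col(\bar\nu(\alpha,i))$. So in $W$ we have $\lambda=\mu_i^{+e}$, with
$e\in\{3,\omega+1\}$. By $(*)_2$ there is in $W$ a $\lambda$-supercompactness
embedding $\mathbf j$ with critical point $\mu_i$ and
$\mu_i\in\mathbf j(\dom(F))$. Therefore
\begin{enumerate}
\item[$(*)_{12}$] there are $\tau\in\dom(F)$ and $x\subseteq\lambda$ of order type
$\rho=\tau^{+e}$ such that $Y^*_\delta\subseteq x$ for all $\delta\in S^*\cap x$,
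and $T=\{\otp(x\cap\delta):\delta\in S^*\cap x\}$ is stationary in $\rho$.
\end{enumerate}
[Why? As $\theta<\mu_i$, the image of this statement under $\mathbf j$ is witnessed
by $\mu_i$ and $\mathbf j''\lambda$.]

Since $\rho<\mu_i$ and $R_i$ is $\chi_i$-closed, $x$, $T$ and
$\langle q^\delta,Y^*_\delta:\delta\in S^*\cap x\rangle$ belong to $V$. These
$q^\delta$ are pairwise compatible, and the factors of $R_i$ are $\chi_i$-closed
trees, so they have a lower bound $q^*\in R_i$. Let
\[
p^*=(r_{\le i-1},(\tau,F(\tau)),q^*).
\]
Then $p^*\preceq(r,q^\delta)\preceq p$ for all $\delta\in S^*\cap x$.

Let $\mathbf G'\subseteq\bbP'$ be generic over $V$ with $p^*\in\mathbf G'$. By
Stage D the subsets of $\rho$ in $V[\mathbf G']$ lie in $V[\mathbf G'_{\le i}]$.
This model is obtained by forcing with $\Col(\tau^{+\omega+2},\mu_i^+)$, which adds
no subset of $\rho$, and then with a forcing of cardinality $\tau<\rho$. So in
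$V[\mathbf G']$, $\rho$ is regular and $T$ is stationary.

As $p^*$ forces $S^*\cap x\subseteq\dot S$, by $(*)_9$(a) there is in
$V[\mathbf G']$ a transversal $t$ of $\langle Y_\delta:\delta\in S^*\cap x\rangle$.
Given $\delta\in S^*\cap x$, pick $\varepsilon$ such that $t(\delta)$ is the value
of $\dot y_{\delta,\varepsilon}$. Pick $s\in\mathbf G'$ below $p^*$ deciding this
name. By $(*)_3$ there is $\eta\in[i,\gamma)$ such that $s_{>\eta}$ is pure. So
$(*)_{11}$ gives
\[
\varphi_{\delta,\varepsilon,\eta}(s_{\le\eta})=t(\delta).
\]
Choose $\beta(\delta)\in Y^*_\delta$ such that
$\varphi_{\beta(\delta)}\subseteq\varphi_{\delta,\varepsilon,\eta}$ and
$s_{\le\eta}\in\dom(\varphi_{\beta(\delta)})$.

The function $\varphi_{\beta(\delta)}$ determines $\eta$. It is defined at some
member of $\mathbf G'_{\le\eta}$, and at every such member its value is
$t(\delta)$, because $q^\delta_{>\eta}\in\mathbf G'_{>\eta}$. So $\beta(\delta)$
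determines $t(\delta)$, and hence $\delta\mapsto\beta(\delta)$ is one-to-one. But
$\beta(\delta)\in x\cap\delta$. Collapsing $x$ to $\rho$, we get a one-to-one
regressive function on the stationary set $T$, contradicting Fodor's lemma.

Hence $\Spec\subseteq A\subseteq\Spw\subseteq\Spec$ in $V[\mathbf G]$.
\end{proof}

Here are the results we quote.

\begin{theorem}\label{quoted}
1) {\rm(\cite{Sh161}, \cite{Sh52})} An uncountable $\lambda$ is in $\Inc$ iff some
indexed family of $\lambda$ sets, each at most countable, has no transversal
although all its subfamilies of smaller cardinality do. Such $\lambda$ is regular.

\noindent
2) {\rm(\cite{Ek75}, \cite{MS94}; see also \cite[\S2]{Sh523})} $\aleph_1\in\Inc$,
and if $\lambda\in\Inc$ then $\lambda^+,\lambda^{+\omega+1}\in\Inc$.

\noindent
3) {\rm(Gregory, Shelah; see \cite{Sh108})} Under G.C.H., $\diamondsuit_S$ holds
for every stationary $S\subseteq\{\delta<\mu^+:\cf(\delta)\ne\cf(\mu)\}$.

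\noindent
4) Assume G.C.H. Let $\mu>\aleph_0$ be regular or of cofinality $\omega$. Suppose
$\mu^+$ has a non-reflecting stationary set of ordinals of cofinality $\omega$.
Then there is a $\mu^+$-free non-Whitehead group of cardinality $\mu^+$.
{\rm(For regular $\mu$ use (3) and \cite[Ch.~VII, XII]{EM02}. For singular $\mu$
see \cite[\S4]{Sh667} and \cite[1.5]{Sh914}.)}

\noindent
5) {\rm(\cite{MS94}; in this form \cite[1.12, 2.4, 2.5]{Sh523})} Let $\lambda$ be
regular uncountable and $\mu=\lambda^{+\omega}$. There are a stationary
$D\subseteq\{\delta<\mu^+:\cf(\delta)=\lambda\}$, increasing cofinal maps
$c_\delta:\lambda\to\delta$, and maps $f_\delta:\omega\to\mu$ for $\delta\in D$,
with the following property. For each $B\subseteq D$ of cardinality $\le\mu$ there
are $\varepsilon_\delta<\lambda$ and $m_\delta<\omega$ such that the sets
\[
\Delta_\delta=\{(c_\delta(\varepsilon),f_\delta(m)):
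\varepsilon\ge\varepsilon_\delta,\ m\ge m_\delta\}\qquad(\delta\in B)
\]
are pairwise disjoint.
\end{theorem}

The next claim is the standard first step in analysing a minimal counterexample,
as in \cite{Sh161} and \cite{MS94}.

\begin{claim}\label{reduce}
Let $\mu$ be singular and let $\lambda$ be the least member of $\Inc$ above $\mu$.
Then there are $\theta<\mu$, a stationary $S\subseteq\lambda$, and sets
$Y_\delta\subseteq\delta$ of cardinality $\le\theta$ for $\delta\in S$, such that
every subfamily of $\langle Y_\delta:\delta\in S\rangle$ of cardinality $<\lambda$
has a transversal.
\end{claim}

\begin{proof}
Let $\langle s_a:a<\lambda\rangle$ be as in \ref{quoted}(1), with
$s_a\subseteq\lambda$. Let $E$ be the club of $\delta$ such that
$s_a\subseteq\delta$ for all $a<\delta$. Let $S$ consist of the $\delta\in E$ such
that, for some $J\subseteq[\delta,\lambda)$ of cardinality $<\lambda$, the family
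$\langle s_a\setminus\delta:a\in J\rangle$ has no transversal. Note that
$0\in E\setminus S$.

Suppose some club $E'\subseteq E$ is disjoint from $S$; we may assume $0\in E'$.
For consecutive members $\delta<\delta'$ of $E'$, the family
$\langle s_a:\delta\le a<\delta'\rangle$ has a transversal with values in
$[\delta,\delta')$. The union of these is a transversal of the whole family, which
is impossible. So $S$ is stationary.

For $\delta\in S$ take a witness $J_\delta$ of least cardinality. Then $J_\delta$
is countable or $|J_\delta|\in\Inc$, so $|J_\delta|<\mu$. Shrinking $S$, we may
assume that the $J_\delta$ are pairwise disjoint and of cardinality $\le\theta$,
for a fixed infinite $\theta<\mu$. Put
$Y_\delta=\delta\cap\bigcup\{s_a:a\in J_\delta\}$.

Given $B\subseteq S$ of cardinality $<\lambda$, let $t$ be a transversal of
$\langle s_a:a\in\bigcup_{\delta\in B}J_\delta\rangle$. For each $\delta\in B$ some
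$a_\delta\in J_\delta$ has $t(a_\delta)<\delta$. The map
$\delta\mapsto t(a_\delta)$ is as required.
\end{proof}

The following is the only place where MM is used.

\begin{claim}\label{frame}
Assume $(*)_1$ and let $A$ be admissible. Then there is a frame, in the sense of
Stage B.
\end{claim}

\begin{proof}
Let $\Theta$ be a large regular cardinal.

\stage{A} A criterion.

Let $\bbD$ be a non-empty set of countable sequences, ordered by end-extension, in
which every member has a proper extension. Suppose:
\begin{enumerate}
\item[$\oplus$] for all $p\in\bbD$ and $y\in\mathcal H(\Theta)$ there are
$M_0\prec M_1\prec\cdots\prec\mathcal H(\Theta)$ with
$\omega_1\cup\{\bbD,p,y\}\subseteq M_0$, and maps
$g_n:\bbD\cap M_n\to\bbD\cap M_{n+1}$ with $g_n(q)\le q$, such that
$\langle p_n:n<\omega\rangle$ has a lower bound whenever $p_0=p$, $p_n\in M_n$ and
$p_{n+1}\le g_n(p_n)$ for all $n$.
\end{enumerate}
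Then some chain in $\bbD$ has union of length $\omega_1$.

Indeed, $\oplus$ implies that countable intersections of dense open sets are dense.
So by induction on $\varepsilon<\omega_1$, the conditions of length
$\ge\varepsilon$ are dense. By MM it now suffices to show that $\bbD$ preserves any
given stationary $T\subseteq\omega_1$.

Apply $\oplus$ to a condition $p$ and a name $y$ for a club of $\omega_1$. Take a
countable elementary submodel $N$ of a large enough structure, containing $p$, $y$
and $\langle M_n,g_n:n<\omega\rangle$, with $N\cap\omega_1\in T$. Let
$\langle\varepsilon_n:n<\omega\rangle$ be cofinal in $N\cap\omega_1$. Starting with
$p_0=p$, choose $p_{n+1}\le g_n(p_n)$ in $N\cap M_{n+1}$ forcing into $y$ some
ordinal of $N$ above $\varepsilon_n$. A lower bound forces $N\cap\omega_1\in y$.

\stage{B} One gap.

Let $\langle\kappa_n:n<\omega\rangle$ be an increasing sequence of good cardinals
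below $\Lambda$. We claim that there are:
\begin{enumerate}
\item[$\bullet$] an increasing continuous sequence
$\langle\sigma_\varepsilon:\varepsilon<\omega_1\rangle$ of limit cardinals below
$\Lambda$ with $\sigma_0=\sup_n\kappa_n$;
\item[$\bullet$] for each limit $\varepsilon$, an increasing $\omega$-sequence
$\bar\sigma^\varepsilon$ cofinal in
$\{\sigma_{\varepsilon'}:0<\varepsilon'<\varepsilon\}$;
\item[$\bullet$] normal measures $U^n$ on $\kappa_n$,
\end{enumerate}
such that each of the following equations, for each relevant $\varepsilon$, holds
for infinitely many $n$:
\begin{gather*}
U^n=U(\langle\kappa_m:m\ge n\rangle),\qquad
U^n=U(\langle\kappa_n,\sigma_\varepsilon,\sigma_{\varepsilon+1}\rangle),\\
U^n=U(\langle\kappa_n\rangle^\frown\bar\sigma^\varepsilon).
\end{gather*}

Let $\bar\sigma$ be an increasing pair or $\omega$-sequence of limit cardinals
$\ge\sigma_0$. Its \emph{colour} is
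$\langle U(\langle\kappa_n\rangle^\frown\bar\sigma):n<\omega\rangle$. There are at
most $\chi=\sigma_0^+$ colours. It suffices to arrange that the pairs
$\langle\sigma_\varepsilon,\sigma_{\varepsilon+1}\rangle$ and the sequences
$\bar\sigma^\varepsilon$ have only countably many colours altogether. For then
there are only countably many different demands on $\langle U^n:n<\omega\rangle$,
and we can reserve an infinite set of $n$ for each.

By the Erd\H os--Rado theorem there is a set $L\subseteq(\sigma_0,\Lambda)$ of
limit cardinals, of order type $\chi^+$, all of whose pairs have the same colour.
We may assume that $L$ contains none of its limit points. For each limit point
$\beta$ of $L$ of cofinality $\omega$, choose a cofinal
$\ell_\beta\subseteq L\cap\beta$ of order type $\omega$, and let
$\beta'=\min(L\setminus\beta)$. Since $\chi^{\aleph_0}=\chi$, there is a set $S$ of
such $\beta$, stationary in $\sup L$, on which the following are constant: the
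colour of $\langle\beta,\beta'\rangle$, and for each $m$ the colour of $\ell_\beta$
with its first $m$ members removed.

Let $\bbD$ consist of (the increasing enumerations of) the countable closed sets
$e$ of ordinals such that:
\begin{enumerate}
\item[(a)] the isolated points of $e$ belong to $L$, and $e$ has a last member,
which is isolated;
\item[(b)] if $\beta$ is a limit point of $e$, then $\beta\in S$,
$\ell_\beta\setminus e$ is finite, and $\beta'\in e$.
\end{enumerate}
We check $\oplus$. Take an increasing continuous $\in$-chain, of length $\chi^+$,
of elementary submodels of $\mathcal H(\Theta)$ of cardinality $\chi$ which include
$\chi\cup\{L,\bbD,p,y\}$. Each meets $L$ in a proper initial segment, and the
suprema of these segments form a club of $\sup L$. So the chain has members
$M_0\in M_1\in\cdots$ such that, with $\beta_n=\sup(M_n\cap L)$, we have
$\beta=\sup_n\beta_n\in S$. Let
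\[
g_n(e)=e\cup(\ell_\beta\cap[\beta_n,\beta_{n+1})).
\]
If $\langle p_n:n<\omega\rangle$ is as in $\oplus$, its union is a subset of
$\beta$ including $\ell_\beta\setminus\beta_0$. Adding $\beta$ and $\beta'$ gives a
lower bound.

Stage A gives a chain in $\bbD$ whose union has order type $\omega_1$. Let
$\langle\sigma_\varepsilon:0<\varepsilon<\omega_1\rangle$ enumerate this union, and
let $\bar\sigma^\varepsilon$ be a final segment of $\ell_{\sigma_\varepsilon}$
included in it. Only countably many colours occur, as required.

We shall use this as follows.
\begin{enumerate}
\item[$\otimes$] Suppose the objects of a frame have been chosen below a limit
$\gamma$. Suppose $i_0<i_1<\cdots$ are active and cofinal in $\gamma$, with
$\mu_{i_n}=\kappa_n$ and $U_{i_n}=U^n$. Then the choice can be continued, at all
indices before the next active one (at all indices, if there is none), so that
every $\alpha\notin A$ with $\gamma(\alpha)=\gamma$ is served.
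\end{enumerate}
[Why? Give $\gamma$ the ladder $\langle0,i_0,i_1,\dots\rangle$. Put
$\mu_{\gamma+\varepsilon}=\sigma_\varepsilon$. For limit $\varepsilon$, let the
ladder of $\gamma+\varepsilon$ consist of $0$ and the indices of the members of
$\bar\sigma^\varepsilon$. By $(*)_3$ the sequences $\bar\nu(\alpha,i_n)$ involve no
later indices, and they are those in the displayed equations.]

\stage{C} All the gaps.

Suppose first that $A$ is bounded, and let $\gamma=\gamma(\sup A)$. No index
$\ge\gamma$ is active. Choose the cardinals and the ladders below $\gamma$
arbitrarily, with $\mu_i$ good for active $i$. Choose active $i_0<i_1<\cdots$
cofinal in $\gamma$, let $U_{i_n}$ be the measures given by Stage B for
$\kappa_n=\mu_{i_n}$, and apply $\otimes$.

There remain countably many $\alpha\notin A$, each with $\gamma(\alpha)<\gamma$. In
$\omega$ steps we can assign to them pairwise disjoint sets of active indices which
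avoid $\{i_n:n<\omega\}$, the set of $\alpha$ being cofinal in $\gamma(\alpha)$. On
the set of $\alpha$ put $U_i=U(\bar\nu(\alpha,i))$. Choose the other $U_i$
arbitrarily.

Now suppose that $A$ is unbounded, so the active indices are unbounded too. Let
$\bbD$ consist of the choices of the objects of a frame at all indices $\le j$, for
some active $j$, which serve every $\alpha\notin A$ with $\gamma(\alpha)<j$. It is
non-empty since $2$ is active. If $j$ is active then so is $j+1$, and no new
$\alpha$ has to be served at $j+1$. So a condition can be extended by one step,
using any larger good cardinal below $\Lambda$ and any normal measure on it.

To check $\oplus$, choose recursively models $M_n$ of cardinality $<\Lambda$ and
good cardinals $\kappa_n<\Lambda$ such that
\[
\kappa_n>\sup(M_n\cap\Lambda),\qquad M_n\cup V_{\kappa_n+2}\subseteq M_{n+1}.
\]
Let $\langle U^n:n<\omega\rangle$ be given by Stage B, so $U^n\in M_{n+1}$. Let
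$g_n(q)$ be the one-step extension of $q$ by $\kappa_n$ and $U^n$.

If $\langle p_n:n<\omega\rangle$ is as in $\oplus$, its union has a limit length
$\gamma$ and satisfies the hypothesis of $\otimes$. Continue it by $\otimes$. At
the next active index $j$ add any larger good cardinal below $\Lambda$ with a
normal measure. Since $\gamma(\alpha)<j$ implies $\gamma(\alpha)\le\gamma$, the
result is in $\bbD$, and it is a lower bound.

So Stage A gives a chain in $\bbD$ whose union has length $\omega_1$, and this
union is a frame.
\end{proof}

\section{Stepping up non-Whitehead groups}

The following claim was used in Stage F, and it supplies the converse of Theorem
\ref{main} for $\Spw$. The step to $\lambda^+$ is essentially due to
G\"obel--Shelah \cite[5.1]{GS96}; compare Stage D in \cite{Sh914}. G\"obel and
Shelah also sketch an extension to $\aleph_{\omega+1}$ and certain larger
cardinals. We give a full proof, combining a version of their resolutions with
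\ref{quoted}(5).

\begin{claim}\label{white}
{\rm(G.C.H.)} Let $\lambda$ be regular uncountable, and suppose there is a
$\lambda$-free non-Whitehead group of cardinality $\lambda$. Then the same holds
for $\lambda^+$ and for $\lambda^{+\omega+1}$. The hypothesis holds for
$\lambda=\aleph_1$, so $\Spw$ is admissible.
\end{claim}

\begin{proof}
For $\aleph_1$ the group $\bbZ^\omega$ is a classical example, see \cite{EM02}. Now
let $G$ be an example for $\lambda$.

\stage{A} A presentation of $G$.

Take a free subgroup $G'$ with $G/G'$ torsion, and let
$G^m=\{x\in G:m!\,x\in G'\}$. The groups $G^m$ are free and increase to $G$; let
$B^m$ be a basis of $G^m$. Write $G$ as the union of an increasing continuous chain
$\langle G_\varepsilon:\varepsilon<\lambda\rangle$ of subgroups of cardinality
$<\lambda$, with $G_0=0$ and each $G_\varepsilon\cap G^m$ generated by
$G_\varepsilon\cap B^m$.

Let $F=\bigoplus_mG^m$, and write $x^{(m)}$ for the copy of $x$ in the $m$-th
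summand. Let $I=\{(m,x):m<\omega,\ x\in B^m\}$. For $a=(m,x)\in I$ put
\[
r_a=x^{(m)}-x^{(m+1)},\qquad n(a)=m,\qquad
\pi(a)=\min\{\varepsilon:x\in G_{\varepsilon+1}\}.
\]
The $r_a$ form a basis of the kernel of the sum map $F\to G$. As
$\Ext(G,\bbZ)\ne0$:
\begin{enumerate}
\item[(a)] there are integers $k_a$ such that no homomorphism $F\to\bbZ$ maps $r_a$
to $k_a$ for all $a\in I$.
\end{enumerate}
Call a subset of $I$ \emph{small} if it is included in
$\{a:\pi(a)<\varepsilon\text{ or }n(a)<m\}$ for some $\varepsilon<\lambda$ and
$m<\omega$. The quotient of $F$ by the $r_a$ with $a$ in the latter set is
isomorphic to
$G_\varepsilon\oplus\bigoplus_{l\ge m}\langle B^l\setminus G_\varepsilon\rangle$,
which is free. So these $r_a$ generate a direct summand of $F$, and:
\begin{enumerate}
\item[(b)] for $a$ in a small set, the $r_a$ can be mapped to arbitrary members of
any group by a homomorphism defined on $F$.
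\end{enumerate}

\stage{B} The construction.

Let $\lambda^*$ be $\lambda^+$ or $\lambda^{+\omega+1}$. Suppose we have a set $D$
of cardinality $\lambda^*$, symbols $z(\delta,a)$ for $\delta\in D$ and $a\in I$,
and functions $g_\delta:I\to\bbZ$, such that:
\begin{enumerate}
\item[(c)] $z(\delta,a)=z(\delta',a')$ implies $a=a'$;
\item[(d)] every $B\subseteq D$ of cardinality $<\lambda^*$ has a well-ordering
such that for each $\delta\in B$ the set
$\{a:z(\delta,a)=z(\delta',a)\text{ for some earlier }\delta'\}$ is small;
\item[(e)] for every integer-valued function $f$ on the symbols there is
$\delta\in D$ with $f(z(\delta,a))=g_\delta(a)$ for all $a$.
\end{enumerate}
Let $F^*$ be the direct sum of copies $F^\delta$ of $F$ for $\delta\in D$ and of
the free group on the symbols. Let $K$ be generated by the independent elements
$r^\delta_a+z(\delta,a)$, and let $G^*=F^*/K$.

Consider the homomorphism $K\to\bbZ$ sending $r^\delta_a+z(\delta,a)$ to
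$k_a+g_\delta(a)$. By (e) and (a) it does not extend to $F^*$. So $G^*$ is not
Whitehead.

Let $B$ be as in (d). By recursion along its well-ordering we can define a
homomorphism on $F^*$ with prescribed values at the elements
$r_a^\delta+z(\delta,a)$, $\delta\in B$. At step $\delta$ we first define it on
$F^\delta$, using (b) for those $a$ whose symbol already has a value. We then
choose the values of the new symbols.

Hence these elements generate a direct summand $K_B$ of $F^*$. Any subgroup $F'$ of
$F^*$ of cardinality $<\lambda^*$ satisfies $F'\cap K\subseteq K_B$ for some such
$B$, so its image in $G^*$ embeds in the free group $F^*/K_B$. Thus $G^*$ is
$\lambda^*$-free. Being non-free, it has cardinality exactly $\lambda^*$.

\stage{C} The case $\lambda^*=\lambda^+$.

Let $D$ be the set of all functions $\delta:I\to\bbZ$. Put $g_\delta=\delta$ and
\[
z(\delta,a)=(a,\ \delta\rest\{b:\pi(b)<\pi(a)\}).
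\]
Any well-ordering of type $\le\lambda$ is as in (d), since $\lambda$ is regular.
For (e), define $\delta(a)=f(z(\delta,a))$ by recursion on $\pi(a)$.

\stage{D} The case $\lambda^*=\lambda^{+\omega+1}$.

Take $D,c_\delta,f_\delta$ from \ref{quoted}(5), and let
\[
z(\delta,a)=(a,\ c_\delta(\pi(a)),\ f_\delta(n(a))).
\]
By \ref{quoted}(3) we have $\diamondsuit_D$, which provides functions $g_\delta$
satisfying (e).

For (d), let $\langle\Delta_\delta:\delta\in B\rangle$ be as in \ref{quoted}(5).
Call $B'\subseteq B$ closed if, together with each $\delta'$, it contains every
$\delta\in B$ such that $\Delta_\delta$ meets
$\Rang(c_{\delta'})\times\Rang(f_{\delta'})$. For a given $\delta'$ there are at
most $\lambda$ such $\delta$. So $B$ is the union of an increasing continuous chain
of closed sets, starting with $\emptyset$, whose successive differences have
cardinality $\le\lambda$. Order $B$ by these differences, and order each difference
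in type $\le\lambda$.

If $\delta'$ lies in an earlier difference than $\delta$, then
$z(\delta,a)\ne z(\delta',a)$ whenever $\pi(a)\ge\varepsilon_\delta$ and
$n(a)\ge m_\delta$. There are fewer than $\lambda$ other predecessors $\delta'$ of
$\delta$, and for each of them $c_\delta$ and $c_{\delta'}$ agree only on a bounded
subset of $\lambda$. So (d) holds.
\end{proof}

\end{document}
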